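# Exact results on the sign changes of nonequilibrium cumulants in the three dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the three dimensional Ising model show that the third and fourth cumulants of the order parameter $|m|$ change sign during relaxation. We prove that this happens at every $T>T_c$ in large systems with a polarized start, and we find the time dependence in closed form. At leading order, each cumulant of order $n\ge3$ is a universal function of one variable, uniformly in time. The fourth cumulant changes sign at least twice, the last time at a universal point. The number of sign changes grows at least linearly with $n$. With a random start at $T>T_c$, neither the third nor the fourth cumulant changes sign. At every $T<T_c$, a random start makes the third cumulant change sign in the opposite direction, with a parametrically larger amplitude.

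## I. Introduction

The search for the QCD critical point in heavy ion collisions relies on high cumulants, and especially on their signs [1]. The fireball is short lived, and dynamical models indicate that incomplete relaxation can reverse these signs [2]. Since the critical point is expected to lie in the 3D Ising class, the kinetic Ising model is a natural place to study the effect.

Li *et al.* [3] simulated this model with the Metropolis algorithm. They followed the cumulants $C_n$ of $|m|$ at size $L=60$ and two temperatures. At $1.01\,T_c$, from a polarized start, $C_3$ and $C_4$ went from negative to positive. At $0.99\,T_c$, from a random start, $C_3$ changed sign in the opposite direction, and the oscillations were much larger.

Later simulations refined the relaxation times [4] and studied the dynamic scaling of higher moments [5]. Rigorous work has treated exponential relaxation above $T_c$ [6], mixing times [7,8] and the dynamic exponent [9]. To our knowledge, none of it determines the sign of a nonequilibrium cumulant of order three or higher.

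In this paper we prove the sign changes on the crossover side for all $T>T_c$, obtain the scaling functions, and extend the result to high orders (Theorem 1). We then prove the reversed sign change of $C_3$ and the larger amplitude for all $T<T_c$ (Theorem 2). Finally we show that the sign change of $C_3$ persists until the correlation length is a fixed fraction of the system size (Theorem 3).

Section II defines the model. Section III gives estimates for the signed magnetization. Section IV states and proves the theorems, and Section V is a summary.

## II. Ising model and Metropolis dynamics

The lattice is a periodic cube with $N=L^3$ spins $s_i=\pm1$, and distances are taken in the maximum norm. We set $J=k_B=1$, $H=0$, $\beta=1/T$, $M=\sum_is_i$ and $m=M/N$. Spin $i$ flips at rate
$$w_i=\min(1,e^{-2\beta s_iS_i}),$$
where $S_i$ is the sum of its six neighbors. This is the Metropolis algorithm with randomly chosen sites, in continuous time. One unit of time corresponds to one sweep.

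The *polarized* start has all spins up, and the *random* start has independent fair spins. With $\kappa_n$ the $n$th cumulant, the observables are
$$C_n(t)=\kappa_n(|m|)\quad\text{at time }t.$$
Positive constants $c,C$ may depend on $T$ and $n$, but not on $L$ or $t$.

All starts can be run with the same noise. Give each site a Poisson clock of rate 2. At each ring, propose a fair sign $\epsilon$ and accept it if a uniform random number is below $e^{2\beta\epsilon S_i}$. This rule preserves the sitewise order of configurations.

Let $\bar m(t)=\langle m\rangle_t$ for the polarized start. The coupling has the following consequences.

1. The function $\bar m(t)$ decreases continuously to zero. It is the probability that the all-up and all-down copies differ at a given site, so it bounds that probability for any two copies.
2. Write $s_A=\prod_{i\in A}s_i$. Comparing the two extreme copies gives, for the polarized start,
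$$|\langle s_A\rangle_t|\le|A|\,\bar m(t)\qquad(|A|\text{ odd}).\tag{1}$$
Since $\bar m'=-2\langle s_0w_0\rangle$, it follows that $\bar m(t)\ge e^{-Ct}$.
3. For both starts, all spin covariances are nonnegative (Harris [10]).

Above $T_c$ we use the theorem of Martinelli and Olivieri [6]. For every $T>T_c$, the magnetization of the infinite system started from all up is at most $Ce^{-ct}$.

## III. Characteristics of nonequilibrium evolution

In this section $T>T_c$ unless stated otherwise. Put $u_n(t)=\kappa_n(M)/N$, and let $\chi=u_2(\infty)$ be the equilibrium susceptibility.

**Lemma 1.** For either start, all $t$, and $1\le r\le L/3$, there is a variable $s_i^{(r)}(t)=\pm1$ that depends only on the noise and initial spins within distance $r$ of $i$, and satisfies
$$P\big(s_i^{(r)}(t)\ne s_i(t)\big)\le Ce^{-cr}.$$
Moreover $\bar m(t)\le Ce^{-c\min(t,L)}$. The first statement holds at any temperature if $t$ stays bounded.

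*Proof.* Let $\tau=r/100$. Run the updates in the cube of radius $r$ around $i$, with the outside frozen up. If $t\le\tau$, start at time 0 from the true initial spins. Otherwise start at time $t-\tau$ from all up.

The outside can affect site $i$ only through $r$ successive rings along a path. This has probability at most $(12\tau)^r/r!\le e^{-r}$. Comparison with the infinite system therefore gives $\bar m(\tau)\le Ce^{-cr}$, and the bound on $\bar m$ follows by monotonicity.

The restart changes the result with probability at most $\bar m(\tau)$. For bounded $t$ and large $r$ there is no restart. ∎

**Lemma 2.**

(i) For either start, $|u_n(t)|\le C$ for $n\ge2$, and $u_2\ge1-\langle m\rangle^2$. This also holds at any temperature if $t$ stays bounded.

(ii) For the polarized start,
$$|u_n(t)-u_n(\infty)|\le C\bar m\,(1+|\ln\bar m|)^{3n}.$$
Here $u_3(\infty)=0$ and $u_4(\infty)\le-2$.

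(iii) For the polarized start, as $t\to0$ and uniformly in $L$,
$$u_n(t)-u_n(0)=t\,[(-2)^ne^{-12\beta}+o(1)].$$

*Proof.* Take $n$ bounded local functions whose positions have diameter $D$. They split into two groups at distance at least $D/n$. Replacing the spins by those of Lemma 1, with $r\approx D/3n$, makes the groups independent, and then the joint cumulant vanishes. So the true joint cumulant is at most $Ce^{-cD}$. Summing over positions gives the upper bound in (i). Harris's inequality gives the lower bound.

Coupling to an equilibrium copy changes each joint cumulant by at most $C\bar m$. Summing $C\min(\bar m,e^{-cD})$ gives (ii). In equilibrium $u_3=0$ by symmetry. Every four-spin cumulant is nonpositive by the Lebowitz inequality [11], and the diagonal one equals $-2$.

For (iii), expand $\partial_t\ln\langle e^{hM}\rangle$ in $h$:
$$\frac{d}{dt}\kappa_n(M)=\sum_{j=1}^n\binom nj(-2)^j\sum_i\kappa(w_is_i^j,\underbrace{M,\dots,M}_{n-j}).$$
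Each local joint cumulant on the right is within $Ct$ of its initial value and is bounded by $Ce^{-cD}$. At $t=0$ the state is deterministic, so only $j=n$ contributes, with $w_i=e^{-12\beta}$. ∎

Define
$$Y=M/\sqrt{Nu_2},\qquad b=\langle Y\rangle,\qquad k_n=\kappa_n(Y).$$
Let $Z$ be a standard normal variable, with density $\varphi$ and upper tail $Q$.

**Lemma 3.** Fix $t_1>0$. As $L\to\infty$, the variable $Y-b$ converges to $Z$ with all moments. For every $K$,
$$P(Y-b\le-x)=Q(x)(1+o(1))+O(N^{-K}),\qquad0\le x\le\ln N.\tag{2}$$
Both statements are uniform in $t\ge t_1$ for the polarized start, and in $t\ge0$ for the random start.

*Proof.* In these ranges $u_2\ge c$ by Lemma 2. Hence $k_n=O(N^{1-n/2})$ for $n\ge3$, which proves the first statement.

For the second, take $r=\lceil\ln^2N\rceil$. Then $M'=\sum_is_i^{(r)}$ equals $M$ except with probability $O(N^{-K})$. Its summands are bounded by 1 and have a dependency graph of degree less than $D=(4r+1)^3$. The bound of Féray, Méliot and Nikeghbali [12] gives
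$$|\kappa_j(M')|\le2^{j-1}j^{j-2}ND^{j-1}.$$
After standardization, therefore, $|\kappa_j|\le(j-2)!/\Delta^{j-2}$ for all $j\ge3$, with $\Delta=c\sqrt N/D^3$. Under this condition each tail equals $Q(x)[1+O((1+x^3)/\Delta)]$ for $0\le x\le\Delta^{1/3}$ [13, Theorem 2.1]. This gives (2). ∎

The next lemma is a dynamical counterpart of the GHS inequality for the total magnetization.

**Lemma 4.** There is $\beta_0>0$ such that, for $\beta\le\beta_0$ and the polarized start,
$$u_3(t)\le-c\,\bar m(t)\min(t,1)\qquad\text{for all }t.$$

*Proof.* We expand in spin products, as in the duality method of Holley and Stroock [14]. For a translation invariant $f=\sum_Af_As_A$ and $k\ge1$, define
$$[f]_k=N^{-1}\sum_A|A|^k|f_A|.$$
Let $\nabla_if$ be the change of $f$ when spin $i$ flips, and let $\mathcal L=\sum_iw_i\nabla_i$. Then
$$\mathcal Ls_A=-2|A|s_A+2s_A\sum_{i\in A}(1-w_i).$$
The function $1-w_i$ is even and involves seven spins. The absolute values of its coefficients sum to some $\eta$, which tends to zero with $\beta$. Thus $[e^{\tau\mathcal L}f]_k$ decays at rate at least $2(1-8^k\eta)$. For small $\beta$ and $k\le3$,
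$$[e^{\tau\mathcal L}f]_k\le e^{-1.9\tau}[f]_k.\tag{3}$$

Translation invariance gives $\sum_{A\ni i}|A|^k|f_A|=[f]_{k+1}$. Hence
$$\Big[\sum_iw_i\nabla_if\,\nabla_ig\Big]_k\le C[f]_{k+1}[g]_{k+1},\tag{4}$$
and likewise for three factors. Replacing $w_i$ by $1-w_i$ gains a factor $\eta$.

Let $K_n(\tau)$ be the $n$th cumulant of $M$ after time $\tau$, as a function of the starting configuration. The generating function $\Lambda=\sum_nh^nK_n/n!$ obeys $\partial_\tau\Lambda=\sum_iw_i(e^{\nabla_i\Lambda}-1)$. Therefore
$$\partial_\tau K_1=\mathcal LK_1,\qquad\partial_\tau K_2=\mathcal LK_2+\sum_iw_i(\nabla_iK_1)^2,\qquad\partial_\tau K_3=\mathcal LK_3+V,$$
$$V=\sum_iw_i\big[3\nabla_iK_1\nabla_iK_2+(\nabla_iK_1)^3\big].$$
Constants do not contribute to the seminorms, and $\nabla_iM=-2s_i$. Duhamel's formula with (3) and (4) gives, in turn,
$$[K_1-e^{-2\tau}M]_3\le C\eta e^{-1.9\tau},\qquad[K_2]_2\le C\eta e^{-1.9\tau},\qquad[V+8e^{-6\tau}M]_1\le C\eta e^{-3.8\tau}.$$

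Now $Nu_3(t)=\int_0^t\langle V(\tau)\rangle_{t-\tau}\,d\tau$, and $V$ is odd. By (1),
$$u_3(t)\le\int_0^t\big(-8e^{-6\tau}+C\eta e^{-3.8\tau}\big)\,\bar m(t-\tau)\,d\tau.$$
Equation (1) also gives $\bar m'\ge-(2+14\eta)\bar m$, so $\bar m(t)\le\bar m(t-\tau)\le e^{3\tau}\bar m(t)$. The integral is thus at most
$$\bar m(t)\int_0^t\big(-8e^{-6\tau}+C\eta e^{-0.8\tau}\big)\,d\tau.$$
This proves the claim for small $\eta$. ∎

## IV. Influences of nonequilibrium evolution

### A. Scaling functions

We first compute the effect of the absolute value. Let $Y$ be any variable with mean $b$, variance 1 and cumulants $k_3,k_4$. Put $Y_-=\max(-Y,0)$, $\delta=2\langle Y_-\rangle$ and $I=\langle Y_-^3\rangle$. Then $\langle|Y|\rangle=b+\delta$ and $\langle|Y|^3\rangle=\langle Y^3\rangle+2I$, while the even moments are unchanged. Substitution gives the exact identities
$$\kappa_3(|Y|)=k_3+2I+3(b^2-1)\delta+6b\delta^2+2\delta^3,\tag{5}$$
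$$\kappa_4(|Y|)=k_4-8(b+\delta)I-4[k_3+b(b^2-3)]\delta-12(2b^2-1)\delta^2-24b\delta^3-6\delta^4.\tag{6}$$
In particular, whatever the distribution of $Y$,
$$\kappa_4(|Y|)\le k_4\qquad\text{if }b\ge2\text{ and }|k_3|\le2.\tag{7}$$

The scaling functions are the cumulants of the folded normal law [15],
$$F_n(a)=\kappa_n(|a+Z|).$$
With $p=1-2Q(a)$ and $g=ap+2\varphi(a)$, the first four are
$$\begin{aligned}F_1&=g,&F_3&=2g(g^2-a^2)-2\varphi(a),\\F_2&=1+a^2-g^2,\qquad&F_4&=8g\varphi(a)-2(g^2-a^2)(3g^2-a^2).\end{aligned}\tag{8}$$
For $n\ge3$, $F_n(a)\to0$ as $a\to\infty$. At the origin,
$$F_3(0)=\sqrt{2/\pi}\,(4/\pi-1)>0,\qquad F_4(0)=(8/\pi)(1-3/\pi)>0.$$

**Lemma 5.** On $a\ge0$:

(i) $F_3$ is positive.

(ii) $F_4$ has exactly one zero $a_4$. It is positive before $a_4$ and negative after.

(iii) For all large $n$, $F_n$ changes sign at least $0.09\,n$ times.

Evaluating (8) gives $a_4\approx1.07$.

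*Proof.* The function $\Lambda=\ln\langle e^{h|x+\sqrt\tau Z|}\rangle$ obeys $2\partial_\tau\Lambda=\partial_x^2\Lambda+(\partial_x\Lambda)^2$. Its $n$th cumulant is $\tau^{n/2}F_n(x/\sqrt\tau)$. Hence
$$F_n''+aF_n'-nF_n=-\sum_{k=1}^{n-1}\binom nkF_k'F_{n-k}'.\tag{9}$$
Put $y=gp/a$ and $B=1-p^2$. From (8),
$$F_1'=p,\qquad F_2'=2a(1-y),\qquad F_3'=6g^2p-3a^2p-3ag.$$
So the right side of (9) is $-12ap(1-y)$ for $n=3$. For $n=4$ it is $-24a^2[B-3y(1-y)]$.

The quantity $B$ is the probability that two independent normals fall outside the square $[-a,a]^2$. In polar coordinates (Craig's representation [16]), with $q=1/(2\cos^2\theta)\in[\frac12,1]$,
$$B=\frac4\pi\int_0^{\pi/4}e^{-qa^2}d\theta,\qquad1-y=B+\frac{dB}{d(a^2)}=\frac4\pi\int_0^{\pi/4}(1-q)e^{-qa^2}d\theta.$$
Thus $y$ increases from $2/\pi$ to 1. The ratio $(1-y)/B$ is the mean of $1-q$ with weight $e^{-qa^2}$, so it increases from $1-2/\pi$ to $1/2$.

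(i) If $F_3\le0$ somewhere, it has a nonpositive minimum at some $a>0$. There the left side of (9) is nonnegative and the right side is negative, a contradiction.

(ii) The quantity $y(1-y)/B$ increases strictly from $(2/\pi)(1-2/\pi)<1/3$ to $1/2$. So the right side of (9) is negative before some point $a_*$ and positive after it. A local minimum with $F_4\le0$ must therefore lie at $a\ge a_*$. A local maximum with $F_4\ge0$ must lie at $a\le a_*$.

We have $F_4(0)>0$, and $F_4<0$ for $a\ge2$ by (6). Two zeros would produce such a minimum followed by such a maximum, which is impossible.

(iii) Oscillations of high cumulants are known to arise from the complex behavior of the generating function [17]. Here they can be counted. Let $R(\zeta)=\int_0^\infty e^{-\zeta x-x^2/2}dx$. Then
$$\langle e^{\zeta|a+Z|}\rangle=e^{a\zeta+\zeta^2/2}(1+G),\qquad G=\varphi(a+\zeta)\,[R(a-\zeta)-R(a+\zeta)].$$
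Take $a=2\sqrt n\cos\psi$ with $\psi$ in a compact subinterval of $(0,\pi/4)$, and let $\zeta=\sqrt n\,e^{i\theta}$. On this circle $\mathrm{Re}(a\pm\zeta)\ge c\sqrt n$, so the bracket equals $2\zeta(a^2-\zeta^2)^{-1}(1+O(1/n))$.

The modulus $|\varphi(a+\zeta)|$ has exactly two maxima, both nondegenerate, at $\theta=\pm(\pi-\psi)$. Their value is proportional to $e^{-(n/2)\cos2\psi}$. Thus $G$ is exponentially small on the disk, and Cauchy's formula gives
$$F_n(a)=\frac{n!}{2\pi n^{n/2}}\int_{-\pi}^{\pi}\big[G+O(|G|^2)\big]e^{-in\theta}\,d\theta.$$
The two maxima solve $\zeta^2+a\zeta+n=0$, so they are saddle points of the integrand. Laplace's method yields, uniformly in $\psi$,
$$F_n(a)=A_n(a)\,[\cos(\Theta(a)+\alpha(\psi))+o(1)].$$
Here $A_n>0$, $\alpha$ is continuous and independent of $n$, and $\Theta=-\mathrm{Im}(a+\zeta)^2/2-n\theta$ at the upper saddle.

By stationarity, $d\Theta/da=-\sqrt n\sin\psi$. As the subinterval exhausts $(0,\pi/4)$, the total change of $\Theta$ approaches
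$$2n\int_0^{\pi/4}\sin^2\psi\,d\psi=n\Big(\frac\pi4-\frac12\Big)>0.09\,\pi n.\qquad∎$$

### B. The crossover side

We measure time by the decreasing variable
$$a(t)=\bar m(t)\sqrt{N/\chi}.$$
By the two bounds on $\bar m$, it reaches any fixed positive value at a time of order $\ln L$.

**Theorem 1.** Fix $T>T_c$. Parts (a)–(d) concern the polarized start. There are times $0<t_1<t_2$, independent of $L$, such that the following hold for each $\varepsilon>0$ and all large $L$.

**(a)** For every $n$, uniformly on bounded ranges of $a$,
$$C_n(t)=(\chi/N)^{n/2}\,[F_n(a(t))+o(1)].\tag{10}$$
For $n\ge3$ this is uniform over all $t\ge0$.

**(b)** $C_4>0$ for $0<t\le t_1$. Next, $C_4<0$ whenever $t\ge t_2$ and $a\ge a_4+\varepsilon$. Finally, $C_4>0$ whenever $a\le a_4-\varepsilon$.

**(c)** $C_3<0$ for $0<t\le t_1$, and $C_3>0$ whenever $a^2\le(2-\varepsilon)\ln N$. If $\beta\le\beta_0$, the constant 2 is sharp: $C_3<0$ at all $t>0$ with $a^2\ge(2+\varepsilon)\ln N$.

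**(d)** For every large $n$, and $L$ large depending on $n$, $C_n$ changes sign at least $0.09\,n$ times.

**(e)** For the random start, uniformly in $t\ge0$,
$$C_n(t)=(u_2(t)/N)^{n/2}[F_n(0)+o(1)].$$
In particular, $C_3$ and $C_4$ are positive at all times.

*Proof.* **Early times.** From the polarized start, the event $M<0$ requires more than $N/2$ rings. Its probability is at most $(4et)^{N/2}$ for $t\le1/20$. Replacing $M$ by $|M|$ therefore changes $\kappa_n$ by at most $CN^n(4et)^{N/2}=o(Nt)$. By Lemma 2(iii), we can choose $t_1$ so that $C_3<0<C_4$ on $(0,t_1]$.

On this interval $C_n=O(N^{1-n})$ for $n\ge2$, and $a\ge c\sqrt N$. So (10) holds there for $n\ge3$. From now on take $t\ge t_1$ for the polarized start.

**Parts (a), (d), (e).** We have $C_n=(u_2/N)^{n/2}\kappa_n(|Y|)$. The map $x\mapsto|b+x|-b$ is 1-Lipschitz and vanishes at zero, for every $b\ge0$. Lemma 3 therefore gives
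$$\kappa_n(|Y|)=F_n(b)+o(1),$$
uniformly in $b$. For the random start $b=0$, which proves (e).

For the polarized start, $b=a\sqrt{\chi/u_2}$. By Lemma 2(ii) there are two cases:

- If $\bar m\le N^{-1/4}$, then $u_2/\chi=1+O(N^{-1/5})$.
- Otherwise both $a$ and $b$ exceed $cN^{1/4}$.

Since $F_n(\infty)=0$ for $n\ge3$, part (a) follows. The variable $a(t)$ passes through every fixed positive value, so (d) follows from Lemma 5(iii).

**Part (b).** By Lemmas 1 and 2(ii), choose $t_2$ so that $u_4\le-1$ for $t\ge t_2$ and large $L$. Then $k_4<0$, while $k_3=O(N^{-1/2})$. If $b\ge2$, inequality (7) gives $C_4<0$. If $b<2$, then $a$ is bounded, and the sign follows from (a) and Lemma 5(ii).

**Part (c).** Suppose $a^2\le(2-\varepsilon)\ln N$. If $b<2$, use (a) and Lemma 5(i). If $b\ge2$, identity (5) gives $\kappa_3(|Y|)\ge k_3+\delta$. By (2),
$$\delta\ge2P(Y\le-1)\ge N^{-1+\varepsilon/2-o(1)}.$$
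Lemma 2(ii) gives $|k_3|\le N^{-1+o(1)}$. Hence $C_3>0$.

Now suppose $\beta\le\beta_0$ and $a^2\ge(2+\varepsilon)\ln N$. Lemma 4 gives
$$k_3\le-c\,\bar m/\sqrt N\le-c/N.$$
Integrating (2), and using $|Y|\le C\sqrt N$, gives $\delta+I\le C\varphi(b)+O(N^{-K})$. Since $b^2\ge(2+\varepsilon/2)\ln N$, the terms of (5) other than $k_3$ sum to $o(1/N)$. Hence $C_3<0$. ∎

### C. The first order side

Let $m_*>0$ be the spontaneous magnetization. Let $v(t)=\sum_j\langle s_0s_j\rangle_t$ in the infinite system with the random start.

**Theorem 2.** Fix $T<T_c$ and use the random start. For every fixed $t$,
$$\lim_{L\to\infty}N^{n/2}C_n(t)=v(t)^{n/2}F_n(0),$$
and $v(t)\to\infty$ as $t\to\infty$. In equilibrium,
$$\lim_{L\to\infty}N^2C_3(\infty)\le-2m_*(1-m_*^2)<0,$$
and the limit is finite. Thus, for all large $L$, $C_3$ changes from positive to negative.

*Proof.* At fixed $t$, Lemmas 1 and 2(i) give $u_2(t)\to v(t)$ and normal convergence of $Y$ with all moments. This proves the first limit.

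By Holley's theorem [18], every limit point of the infinite system as $t\to\infty$ is a translation invariant Gibbs state. Such a state is a mixture of the plus and minus states [19], so it has $\langle s_0s_j\rangle\ge m_*^2$. All terms of $v(t)$ are nonnegative, and hence $v(t)\to\infty$.

For the equilibrium value, let $\hat\pi$ be the Gibbs measure conditioned on $M\ge0$. We use two published facts, valid for all $T<T_c$.

- The equilibrium probability of $|m|\le m_*/2$ is at most $Ce^{-cL^2}$ [20].
- For $r<L/2$, the mean of $s_i$ under $\hat\pi$ is within $Ce^{-cr}$ of its mean in a cube of radius $r$ around $i$ with plus boundary [8].

By the first fact, the law of $|M|$ agrees with that of $M$ under $\hat\pi$, up to an error $Ce^{-cL^2}$.

Take three sites of large diameter $D$ and split them into two groups at distance at least $D/2$. Let $U$ be the union of the cubes of radius $r=\lfloor\min(D/5,\ln^2L)\rfloor$ around the sites. Except with probability $Ce^{-cL^2}$, the spins outside $U$ already force $M>0$. The conditional law in $U$ is then an ordinary Gibbs measure. It is dominated by the plus boundary measure on $U$, under which the two groups are independent.

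By the second fact, a monotone coupling with that measure agrees at all three sites except with probability $Ce^{-cr}$. Their joint cumulant is therefore at most $Ce^{-cr}$. The same coupling shows that $\hat\pi$ converges locally to the plus state. Triples with $D\ge5\ln^2L$ contribute $o(1)$ per site, and dominated convergence gives
$$N^2C_3(\infty)\to\sum_{j,k}\kappa^+(s_0,s_j,s_k).$$
Every term is nonpositive by the GHS inequality [21]. The term $j=k=0$ equals $-2m_*(1-m_*^2)$. ∎

### D. Close to the critical point

Here the temperature may depend on $L$. Let $G(j)=\langle s_0s_j\rangle$ in equilibrium, and define the correlation length by $\xi^2=\chi^{-1}\sum_j|j|^2G(j)$.

**Theorem 3.** There are absolute constants $c_*>0$ and $L_*$ with the following property. If $L\ge L_*$ and $\xi\le c_*L$, then $C_3(\infty)>0$ and $C_4(\infty)>0$. From the polarized start, $C_3$ then changes from negative to positive.

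*Proof.* At fixed $L$ and $T$, counting single flips gives
$$N^3C_3(t)=-8Ne^{-12\beta}t+O(t^2).$$
So $C_3$ is negative at first. It remains to treat equilibrium, along an arbitrary sequence with $L\to\infty$ and $\xi/L\to0$.

Aizenman's bound [11] states that, for any pairing of the four sites,
$$|\kappa(s_i,s_j,s_k,s_l)|\le2G(i-j)G(k-l).$$
If two of the sites are farther apart than $\rho$, pair them and use $\sum_{|j|>\rho}G(j)\le\chi\xi^2/\rho^2$. The remaining quadruples contribute at most $2N\chi^2(2\rho+1)^3$. Hence
$$|k_4|\le12\,\xi^2/\rho^2+2(2\rho+1)^3/L^3.$$
This tends to zero for $\rho=\sqrt{\xi L}$.

We finish with Newman's argument [22]. The Lee–Yang theorem gives $\langle e^{hY}\rangle=\prod_j(1+h^2/\alpha_j^2)$ with real $\alpha_j$, and $|k_4|=12\sum_j\alpha_j^{-4}$. All higher cumulants of $Y$ then also tend to zero. Thus $\kappa_n(|Y|)\to F_n(0)$, which is positive for $n=3,4$. ∎

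## V. Summary and discussion

The sign changes that Li *et al.* [3] observed at $1.01\,T_c$ occur at every $T>T_c$ in large systems. At leading order they are governed by Eq. (10). Its only nonuniversal inputs are $\bar m(t)$ and $\chi$, so eliminating $a$ gives parameter-free relations among the cumulants. For example, the last zero of $C_4$ occurs at $C_1^2/C_2\approx2.2$.

The two negative signs have different origins and sizes. The negative $C_3$ comes from the signed magnetization. By (5), its magnitude is at most of order $N^{-1/2}$ relative to the equilibrium value. The main negative lobe of $C_4$ comes from taking the absolute value, and it is not small: $F_4(2)\approx-0.25$, while $F_4(0)\approx0.115$. A random start produces neither sign change. Both facts matter when such signs are compared with cumulants of conserved charges, which involve no absolute value.

The stronger influence on the first order side also takes a precise form. Above $T_c$, the quantities $N^{n/2}C_n$ with $n\ge2$ are bounded uniformly in size and time. Below $T_c$, with a random start and $n=2,3,4$, their infinite volume limits grow without bound. The transient $C_3$ there exceeds the magnitude of its equilibrium value by a factor of at least order $\sqrt N$.

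Several questions remain open. For $\beta_0<\beta<\beta_c$ we have not fixed the sign of $C_3$ between the early stage and $a^2\approx2\ln N$. We have not proved a sign change of $C_4$ at or below $T_c$, and we give no new bound on the dynamic exponent. The results are asymptotic in $L$ and concern random-site updates, so they do not certify the particular simulations at $L=60$.
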